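# Spinor genera with at most three classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all spinor genera of positive definite integral quadratic forms in at least four variables that contain at most three classes and are smaller than their genus. Up to scaling there are ten, all quaternary. Earnest–Hsia and Earnest–Haensch had settled the case of one class. The proof uses neither machine computation nor tables of forms.

## 1. Introduction

A *lattice* is a free ℤ-module L of rank n with a positive definite quadratic form q whose values generate ℤ. Put V = ℚL and b(x,y) = q(x+y) − q(x) − q(y), and let det L be the determinant of b. We write [α,β,γ] for αx²+βxy+γy² and ⟨a₁,…,aₙ⟩ for Σaᵢxᵢ².

As in [EHa], classes and spinor genera are taken with respect to the full orthogonal group. Let h_s(L) be the number of classes in the spinor genus of L, and let g(L) be the number of spinor genera in its genus.

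Lorch and Kirschmer [LK] completed Watson's classification of one-class genera of rank at least 3. Kirschmer [Ki] enumerated the genera with at most two classes. For spinor genera that are not genera, the known results in rank at least 4 concern a single class:

* Earnest and Hsia [EH2] proved that h_s(L) = 1 implies g(L) = 1 when n ≥ 5.
* Earnest and Haensch [EHa] proved that, for n = 4, the only exception is Watson's form [1,1,7] ⊥ [3,3,3]. Their proof uses the tables of [LK] and computer enumeration.

We extend both theorems to three classes.

**Theorem.** Let L have rank n ≥ 4. Then g(L) > 1 and h_s(L) ≤ 3 if and only if L lies in the spinor genus of one of the following forms. These ten spinor genera are distinct, and g = 2 in each case.

| No. | Form | det | h_s |
|---|---|---|---|
| 1 | W = [1,1,7] ⊥ [3,3,3] | 3⁶ | 1 |
| 2 | [1,1,7] ⊥ [12,12,12] | 2⁴3⁶ | 2 |
| 3 | U = [1,1,7] ⊥ [3,3,21] | 3⁸ | 2 |
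| 4 | x₁²+4x₂²+9x₃²+9x₄²+4x₂x₃+4x₂x₄+2x₃x₄ | 2¹² | 2 |
| 5 | ⟨1,27⟩ ⊥ [3,3,3] | 2²3⁶ | 3 |
| 6 | ⟨1,27⟩ ⊥ [12,12,12] | 2⁶3⁶ | 3 |
| 7 | ⟨1,108⟩ ⊥ [12,12,12] | 2⁸3⁶ | 3 |
| 8 | ⟨4,27⟩ ⊥ [12,12,12] | 2⁸3⁶ | 3 |
| 9 | ⟨1,1,16,16⟩ | 2¹² | 3 |
| 10 | ⟨1,32⟩ ⊥ [4,4,9] | 2¹⁴ | 3 |

In particular, in rank at least 5 every spinor genus with at most three classes is a whole genus. Together with [Ki], the theorem also completes the classification of all spinor genera of rank at least 4 with at most two classes.

As in [EH2] and [EHa], we use the mass formula and transformations of Watson's kind. We replace computer enumeration by a count of reflections. A spinor genus with large mass and few classes has small automorphism groups, whereas local conditions force these groups to contain many reflections.

## 2. Tools

### 2.1. Conventions

We write M(a) for M with its form multiplied by a. Over ℤ₂ put A = [1,1,1] and H = [0,1,0]. The letters u, u′ denote units.

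Jordan constituents, their parity, and the word *unimodular* refer to b. Let e₁ ≤ … ≤ eₙ be the exponents of the scales of the constituents of L_p, repeated according to rank. The *gaps* are d_j = e_{j+1} − e_j, and the *weight* is

$$w=w_p=\sum_{i<j}(e_j-e_i)=\sum_j j(n-j)d_j .$$

For n = 4 we have w = 3d₁+4d₂+3d₃ ≡ ord_p det L (mod 2). Passing to the rescaled dual lattice preserves h_s and g and reverses every gap sequence.

A *root* of L or L_p is a primitive anisotropic vector v whose reflection preserves the lattice. If q(v) = m, then b(v,L) is generated by m or by 2m. We say accordingly that v has *type* m or m∗. At odd primes the distinction disappears. Every vector of unit norm in L_p is a root.

We use the following form of Hilbert reciprocity.

**(R)** If n = 4 and det L is a square, then V is similar to the norm form of a definite quaternion algebra. Each V_p is therefore split or anisotropic, and the number of anisotropic V_p with p finite is odd. If V_p contains a unimodular lattice, it is split.

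### 2.2. Spinor genera

View a quadratic Dirichlet character χ as a family of local characters χ_p of ℚ_p^×. Let θ be the spinor norm, and choose a root v_p of each L_p. Then g(L) is the order of the group X of those χ for which

$$\chi_p(\theta(SO(L_p)))=1\ \text{ for all }p,\qquad \prod_p\chi_p(q(v_p))=1 .$$

The first condition counts proper spinor genera [OM, 102:7]. The second accounts for improper isometries: a global reflection composed with the reflections in the v_p has spinor norm (q(v_p))_p modulo ℚ_{>0}.

For χ ∈ X, the character χ_p is thus constant on the norms of the roots of L_p. We may choose every q(v_p) to be a unit. Hence this constant is 1 if χ_p is unramified, and also if p is the only prime at which χ ramifies.

Let g_p be the number of restrictions to ℤ_p^× of elements of X, and put S = {p : g_p > 1}. Then g ≤ ∏g_p, with g₂ ≤ 4 and g_p ≤ 2 for odd p.

We need two known examples. First, g(W) = 2 [Wa, p. 114], [EHa, §1]. Second, the 2-adic spinor norm group of ⟨1,1,16,16⟩ is {1,2,5,10}ℚ₂^{×2} ([EH1, Theorem 3.14] or [CS2, Ch. 15, §9]), so g(⟨1,1,16,16⟩) = 2.

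### 2.3. The mass formula

All spinor genera in a genus have the same mass [Kn]. Summing over the classes L′ in the spinor genus of L, put

$$\mu=\sum_{L'}|O(L')|^{-1}=\operatorname{mass}(L)/g(L).$$

If h_s ≤ 3, then μ ≤ 3/2.

We use the Conway–Sloane form of the mass formula [CS1]:

$$\operatorname{mass}(L)=a_n\prod_p c_p,\qquad a_n=2\prod_{j=1}^n\frac{\Gamma(j/2)}{2\pi^{j/2}} .$$

Here a₄ = 1/(16π⁴), a₅ = 3/(128π⁶), and aₙ > aₙ₋₁/34. The local factors are c_p = 2m_p for odd p and c₂ = 2^{n+1}m₂, where m_p is p^{w/2} times the product of the *diagonal factors* of the constituents. The number m₂ has the additional factor 2^{i−j}, where i counts pairs of odd constituents with consecutive exponents and j is the total rank of the even constituents.

The diagonal factor is 1 for species 0+. For species 2s+1 and (2s)± it is, respectively,

$$\tfrac12\prod_{i=1}^{s}(1-p^{-2i})^{-1},\qquad \tfrac12(1\mp p^{-s})^{-1}\prod_{i=1}^{s-1}(1-p^{-2i})^{-1}.$$

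For odd p the species is the rank, with sign + for a hyperbolic constituent.

For p = 2, empty constituents are included and count as even. A constituent is *bound* if an adjacent exponent carries an odd constituent. Consider an even constituent of rank 2s, or an odd one of rank 2s+1 or 2s+2. Its species is 2s+1 if it is bound or has octane value ±2. Otherwise its species is (2s)+ for octane value 0 or ±1, and (2s)− for octane value ±3 or 4. The *octane value* is defined mod 8. For an odd diagonalized constituent it is the number of unit coefficients ≡ 1 minus the number ≡ 3 (mod 4). For an even constituent it is four times the number of summands A.

Now let n = 4. Let D be the discriminant of ℚ(√det L), with D = 1 for square determinant, and let ψ be its character. The formula becomes

$$\operatorname{mass}(L)=\frac z4\prod_p\lambda_p,\qquad \lambda_p=c_p(1-p^{-2})(1-\psi(p)p^{-2})\,|D|_p^{3/2},\tag{1}$$

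where z = D^{3/2}ζ(2)L(2,ψ)/(4π⁴) > D^{3/2}/360. If L_p is unimodular, then λ_p = 1. For D > 1, Siegel's formula [Za] gives z = (1/60)Σσ₁((D−j²)/4), summed over j² < D with j ≡ D (mod 2). We need these values:

| D | 1 | 8 | 12 | 13 | 17 | 21 | 28 | 37 |
|---|---|---|---|---|---|---|---|---|
| z | 1/144 | 1/12 | 1/6 | 1/6 | 1/3 | 1/3 | 2/3 | 5/6 |

### 2.4. Fibres

Let L ↦ M = Φ(L) be a construction that is defined locally and commutes with isometries, possibly followed by a fixed rescaling. Then O(L_p) ⊂ O(M_p), and the adelic description of a genus gives the following facts.

* The *fibre* {L′ ∈ gen L : Φ(L′) = M} is a transitive ∏O(M_p)-set of size mass(L)/mass(M).
* The classes above the class of M are the O(M)-orbits on this fibre.
* Φ maps spinor genera onto spinor genera. Hence g(L) ≥ g(M), and the spinor genera correspond bijectively when equality holds.

### 2.5. Reflections

Let t be the number of root types that occur in L_p for every p. Let R be the mass-weighted average, over gen L, of the number of reflections in the automorphism group.

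**Lemma 1.** Let n = 4 and h_s(L) ≤ 3. Then μR ≤ 3/4. Moreover:

| μ | 1/2 | 2/3 | 3/4 | 1 | ≥ 9/8 |
|---|---|---|---|---|---|
| t is at most | 5 | 6 | 4 | 2 | 2 |

*Proof.* If s is a reflection, then −s has determinant −1 and is not a reflection. So O(L′) contains at most |O(L′)|/4 reflections. In rank at least 4, all spinor genera in a genus have the same weighted average representation numbers, also with congruence conditions [Kn]. Thus R is also the average over the spinor genus of L, and μR ≤ h_s/4.

By the theorems of Hasse–Minkowski and Witt, each of the t types is the type of a root v of some lattice in gen L. The spinor norm is surjective on the local rotation groups of the ternary space v^⊥. These rotations therefore move that lattice into any prescribed spinor genus while fixing v.

A single lattice has at most four root types, since every root is conjugate to a simple root. Hence t ≤ Σ min(4, ⌊|O(L′)|/4⌋), summed over the spinor genus. The group orders are even, and the possibilities are:

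* μ = 1/2: (2), (4,4), (4,6,12), (4,8,8), (6,6,6);
* μ = 2/3: (2,6), (2,8,24), (2,12,12), (4,4,6);
* μ = 3/4: (2,4), (2,6,12), (2,8,8), (4,4,4);
* μ = 1: (2,2), (2,4,4);
* μ ≥ 9/8: (2,2,x) with x ≤ 8.

The table follows. ∎

## 3. Local estimates

**Lemma 2.** Let n ≥ 4. Suppose L_p has k nonzero constituents, of which β are binary (even and binary if p = 2). Then

$$c_p\ge p^{w/2}\,2^{1-k}\Big(\frac p{p+1}\Big)^{\beta}.\tag{2}$$

Moreover:

(a) For odd p we have c_p ≥ 1. If L_p is not unimodular, then c_p ≥ 81/32 for p = 3, and c_p ≥ p^{3/2}/2 for p ≥ 5. If n = 4, then c_p ≥ p^{w/2}/8.

(b) We have c₂ ≥ 8/9. If n = 4, then c₂ ≥ 8/3 unless L₂ is unimodular (c₂ = 16/9 or 16/15) or L₂ ≅ A ⊥ A(2) (c₂ = 8/9).

*Proof.* For odd p every diagonal factor is at least 1/2, except for the factor p/(2p+2) of species 2−. This gives (2).

For p = 2, assign to each nonzero constituent its diagonal factor. If the constituent is odd, multiply this by 2^{rank}, and by 1/2 for each adjacent exponent that carries no odd constituent. The result is at least 1/3 for an even binary constituent and at least 1/2 for any other. Since c₂ is at least 2·2^{w/2} times the product of these numbers, (2) follows.

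Now (a) and c₂ ≥ 8/9 follow from w ≥ 4(k−1) when n ≥ 5. When n = 4, use w ≥ 3, 4, 6, 10 for constituents of ranks {1,3}, {2,2}, {1,1,2}, {1,1,1,1} respectively.

Let n = 4, and suppose L₂ has an odd constituent. If k = 1, then c₂ ≥ 32·(1/3)·(1/4) = 8/3. If k > 1, the right side of (2), with all nonzero gaps replaced by 1, is at least 4/3. A nonzero gap next to an odd constituent gains a further factor of at least 2. If the gap exceeds 1, this comes from w. If it equals 1, it comes from the factor 2^i or from a factor 1/2 charged unnecessarily above.

If all constituents are even, then either L₂ is unimodular, or the gaps are (0,d,0) and c₂ is 2·4^d times 1/9, 1/3 or 1. This proves (b). ∎

For n = 4, D = 1 and odd p, the values of λ_p with 0 < w < 10 are

$$\begin{array}{c|cccc}\text{gaps}&(0,1,0)&(1,0,1)&(0,0,2),(2,0,0)&(0,2,0)\\ \hline \lambda_p&\frac{(p\mp1)^2}2&\frac{(p^2-1)(p\mp1)}4&\frac{p(p^2-1)}2&\frac{p^2(p\mp1)^2}2\end{array}\tag{3}$$

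In the first two columns the minus sign occurs exactly when V_p is anisotropic. For w ≥ 10, Lemma 2(a) gives λ_p ≥ p^{w/2−4}(p²−1)²/8.

**Lemma 3.** Let χ ∈ X.

(a) If p is odd and χ_p is ramified, then all constituents have rank one, and c_p = 2^{1−n}p^{w/2}.

(b) Suppose χ_p is unramified and nontrivial. If p is odd, all exponents are even. If p = 2, the even constituents have even exponents, and each odd constituent is ⟨4^j u⟩ or ⟨4^j u, 4^j u′⟩ with u+u′ ≡ 0 (mod 4). If in addition n = 4, det L is a square, and some constituent of L₂ has rank at least 2, then V₂ is split.

(c) Suppose χ₂ is ramified. Then all nonzero constituents of L₂ are odd and have rank at most 2. A binary constituent is similar to ⟨1,u⟩ with u ≡ 1 (mod 4) and χ₂(1+u) = 1. Further:

* if χ₂ has conductor 4, no gap is 1 or 3, and consecutive gaps have sum at least 4;
* if χ₂ has conductor 8, no gap is 0, 2 or 4, and consecutive gaps have sum at least 6.

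In both cases c₂ = 2^{w/2−ν}, where ν is the number of gaps ≥ 3. If g₂ = 4, all gaps are at least 5.

*Proof.* (a) In a constituent of rank at least 2, every unit is a ratio of root norms.

(b) All root norms have even valuation. Apply this to a splitting into lines and, for p = 2, scaled copies of A and H. If u+u′ ≡ 2 (mod 4), then (1,1) is a root of ⟨4^j u, 4^j u′⟩ whose norm has odd valuation. This proves the description.

Under the last hypotheses, V₂ contains a plane isometric to ℚ₂A or ℚ₂H. Its complement has the same determinant and represents an element of even valuation, so the two planes are isometric. Finally, A ⊥ A ≅ H ⊥ H.

(c) As in (a), no even plane splits L₂. This also excludes odd constituents of rank at least 3 [OM, 93:18].

Take two vectors x, y of an orthogonal basis, and scale so that q(x) = 1 and q(y) = 2^d u. For d = 0, 2, 4, the respective roots x+2y, x+y, 2x+y have norm 5 times a square. This forces conductor 4. For d = 1, 3, the respective roots x+y, 2x+y have norm a square times a unit ≡ 3 (mod 4). This forces conductor 8. For d = 0, the roots y and x+y give χ₂(u) = χ₂(1+u) = 1.

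It remains to exclude consecutive gaps (0,2) and (2,0). The roots (1,1,0) and (1,1,1) of ⟨1,u,4u′⟩ have norm ratio ≡ 3 (mod 4), which contradicts conductor 4. The same holds for the roots (0,1,1) and (4,1,1) of ⟨1,4u,4u′⟩.

In m₂/2^{w/2}, each end of the exponent sequence contributes 1/2, each gap ≤ 2 contributes 1/2, and each gap ≥ 3 contributes 1/4. This gives c₂. If g₂ = 4, both conductors occur in X. ∎

## 4. Rank four: reduction to two fields

In §§4–6 we assume that n = 4, g > 1 and h_s ≤ 3. Then

$$g^{-1}\prod_p c_p\le 24\pi^4<2338.\tag{4}$$

**Proposition 4.** We have g = 2, and the nontrivial element of X belongs to ℚ(i) or ℚ(√−3). In the first case, up to duality, the gaps of L₂ are among the following.

| gaps | (0,4,0) | (0,5,0) | (0,4,2), (2,2,2), (4,0,4) | (0,6,0) | (4,0,5) |
|---|---|---|---|---|---|
| log₂c₂ | 7 | 9 | 10 | 11 | 23/2 |

*Proof.* Suppose 2 ∈ S. By Lemma 3(c), c₂ increases with each gap. For conductor 8 the minimal gap sequences are (5,1,5), (3,3,3) and (1,5,1), and each gives c₂ ≥ 2¹². For conductor 4 the table lists all sequences with c₂ < 2¹². If g₂ = 4, then c₂/4 ≥ 2²⁰, contradicting (4). So g₂ = 2 and c₂/g₂ ≥ 64.

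For odd p ∈ S we have c_p/g_p ≥ p⁵/16. By Lemma 2 and (4), S is one of {7}, {5}, {2,3}, {2}, {3}. For example, {3,5} gives at least (8/9)·15⁵/256 > 2600.

*The case S = {7}.* Inequality (4) forces w₇ = 10. Then V₇ is similar to ⟨1,7,1,7⟩, which is anisotropic. Since (7⁵/16)(8/9)(81/32) > 2338, all other odd localizations are unimodular. Since (7⁵/16)(8/3) > 2338, L₂ is unimodular or A ⊥ A(2). Thus D = 1. By (R), V₂ is split, so L₂ is unimodular. Now (1) gives μ = 7/4, a contradiction.

*The case S = {5}.* The primes 2, 3, 7 are inert in ℚ(√5). By Lemmas 2 and 3(b), c₂ ≥ 16/15. Also c₃ ≥ 81/80, which is the smaller unimodular value. As (5^{13/2}/16)(16/15)(81/80) > 2338, we get w₅ = 10. So V₅ is similar to the split space ⟨1,5,1,5⟩.

By (4), L_p is unimodular for p ≥ 11. Also L₂ has a constituent of rank at least 2, since otherwise c₂ ≥ 2¹⁰. By Lemma 3(b), D = 1 and every V_p is split. This contradicts (R).

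*The case S = {2,3}.* If g = 4, then X contains the character of ℚ(√−3), so L₂ satisfies both (b) and (c) of Lemma 3. Its gaps are then even and nonzero. Hence c₂ ≥ 2¹⁰, contradicting (4).

If g = 2, the left side of (4) is at least 2⁷·3⁵/16 = 1944. This forces gaps (0,4,0) at 2, gaps (1,1,1) at 3, and unimodularity elsewhere. Thus D = 1 and the character belongs to ℚ(√3). Both V₂ and V₃ are then similar to ⟨1,−3,1,−3⟩, which is anisotropic at both primes. This contradicts (R).

*The case S = {2}.* Inequality (4) gives c₂ ≤ 2¹². If equality holds, all odd localizations are unimodular and w₂ is even. Then D = 1 and μ = 2, which is impossible. So c₂ < 2¹² and the conductor is 4.

Finally, if S = {3}, the character belongs to ℚ(√−3). ∎

## 5. The field ℚ(i)

By §2.2, the diagonal coefficients of L₂ have unit part ≡ 1 (mod 4). By Lemma 3(c), a binary constituent is isometric to ⟨2^j,2^j⟩.

We shall use the following 2-adic roots. Each has the stated type after multiplication by a unit. Here u ∈ {1,5}, with η = 1 if u = 1 and η = 0 if u = 5.

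| L₂ | Types of basis vectors | Further roots |
|---|---|---|
| ⟨1,1,16,16⟩ | 1∗, 16∗ | 2: (1,1,0,0); 4: (2,0,1,1); 32: (0,0,1,1) |
| ⟨1,1,64,64⟩ | 1∗, 64∗ | 2: (1,1,0,0) |
| ⟨1,1,16,64⟩ | 1∗, 16∗, 64∗ | 2: (1,1,0,0); 4: (2,0,0,1); 16: (8,8,1,0) |
| ⟨1,4,16,64⟩ | 1∗, 4∗, 16∗, 64∗ | 4: (2,0,0,1); 16: (8,0,1,1) |
| ⟨u,16,16,512u′⟩ | 16∗ | 32: (0,1,1,0); 16: (8,1,2,0) |
| ⟨u,16,16,256u⟩ | 16∗ | 32: (0,1,1,0); 16: (8,1,2,0); 4: (2,1,η,0); 64: (0,2,4,1); 256: (0,8,8η,1) |

### 5.1. Exclusions

Suppose c₂ ≥ 2¹⁰. Then (4) gives ∏_{p odd}c_p < 5. Since 3 is inert, a nonunimodular L₃ has c₃ ≥ 27/2 by (2). So all odd localizations are unimodular, and D = 1 or 8.

Using the determinant and the isometry ⟨u,4u′⟩ ≅ ⟨5u,20u′⟩, we see that L₂ is one of the last five lattices in the table. For gaps (0,6,0) and (4,0,5) we get μ = 1 and t ≥ 3. In the other three cases we get μ = 1/2 and t ≥ 6. All of these contradict Lemma 1.

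Hence L₂ ≅ ⟨1,1,2^d,2^d⟩ with d = 4 or 5. In particular, V₂ is anisotropic and D ≡ 1 (mod 8). All prime factors of D are ≡ 1 (mod 4) by Lemma 3(b), and ∏_{p odd}c_p < 37 by (4).

If D > 1, Lemma 2(a) forces D = 17, d = 4, w₁₇ = 3, and unimodularity at the other odd primes. Then μ = 3/2. The first row of the table, with norms multiplied by 17 if necessary, gives t ≥ 5. This contradicts Lemma 1.

So D = 1 and μ = 4^{d−6}∏_{p odd}λ_p. Suppose some odd L_p is not unimodular. By (3) and Lemma 3(b), the only values λ_p ≤ 24 are 12 and 18 at p = 3, and 8, 18 and 24 at p = 5. Hence d = 4 and only one such p occurs.

By (R), V_p is split, which excludes 8 and 24. Thus μ = 3/4 or 9/8. In these cases L_p has a constituent of rank at least 2 and exponent 0 or 2. The first row of the table, with norms multiplied by 1 or p², gives t ≥ 5. This again contradicts Lemma 1.

Only the genera of ⟨1,1,16,16⟩ and ⟨1,1,32,32⟩ remain. Their masses are 1/8 and 1/2.

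### 5.2. The genus of ⟨1,1,16,16⟩

The map Φ(L) = L + ¼{x ∈ L : b(x,L) ⊂ 32ℤ} takes this genus to the one-class genus of ℤ⁴. The fibre has 384/8 = 48 elements.

For a 2×2 matrix C = (c_{ij}) with entries in {0,1} and an even number of ones, put

$$L_C=\mathbb Z(1,0,2c_{11},2c_{12})+\mathbb Z(0,1,2c_{21},2c_{22})+4\mathbb Z^4 .$$

Over ℤ₂, the span of the two displayed vectors and its orthogonal complement are both isometric to ⟨1,1⟩ ≅ ⟨5,5⟩. So L_C lies in the fibre. The eight matrices C and the six choices of a pair of coordinates give all 48 elements.

Sign changes fix each of these lattices. The classes therefore correspond to the matrices C up to row and column permutations. There are five:

* the zero matrix and the all-ones matrix, each with |O| = 64;
* the identity, one full row, and one full column, each with |O| = 32.

Each spinor genus has mass 1/16. So one of them consists of both classes with |O| = 64 and one further class, and the other consists of the remaining two classes. The former is No. 9.

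Duality transposes C. It fixes the class of C = 0, so it preserves each spinor genus. It also exchanges the row and column classes. These two classes therefore form the two-class spinor genus. They have the following bases:

* M_row: (1,0,0,0), (0,2,0,0), (0,1,2,2), (0,1,2,−2);
* M_col: y₁ = (1,−1,0,0), y₂ = (1,1,0,0), y₃ = (1,0,2,0), y₄ = (0,0,0,4).

The lattice M_row is No. 4.

### 5.3. The genus of ⟨1,1,32,32⟩

Let Φ(L) be the sublattice on which q is even, with the form q/2. This maps to the genus of §5.2, so g ≥ 2. Lemma 3 gives g ≤ 2.

The fibre over M has four elements. They are the lattices M + ℤv/2 with the form 2q, where v runs through the four classes of M/2M with q(v) ≡ 2 (mod 4).

For M = ⟨1,1,16,16⟩, exactly one of these classes contains a vector of norm 2, so there are at least two orbits. The spinor genus above No. 9 thus has at least four classes.

For M_row the classes are those of (1,1,±2,±2), and they form one orbit. For M_col they are those of y₁, y₂, y₁+y₄, y₂+y₄. Changing the sign of the second coordinate exchanges the first two and exchanges the last two. Only the first two contain vectors of norm 2. So there are two orbits.

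The spinor genus above No. 4 therefore has exactly three classes. Taking v = y₁ in M_col gives ⟨1,32⟩ ⊥ [4,4,9], which is No. 10.

## 6. The field ℚ(√−3)

By §2.2 and Lemma 3(a),

$$L_3\cong\langle 1,3^{e_2},3^{e_3},3^{e_4}\rangle,\qquad 0<e_2<e_3<e_4 .$$

If 3 ∤ D, then ψ(3) = 1 and λ₃ = 24·3^{(w₃−10)/2}, with w₃ = 10, 14, 16, …. If 3 | D, then λ₃ = 27·3^{(w₃−13)/2}, with w₃ = 13, 17, ….

The prime 2 is inert, so Lemma 3(b) applies. In particular, 8 ∤ D. Put ρ = 18m₂. Then λ₂ = ρ, 5ρ/3 or ρ/6 according as ψ(2) = 1, −1 or 0.

If L₂ is unimodular, then λ₂ = 1. Otherwise m₂ is given by the following rule. It holds in any rank for a lattice as in Lemma 3(b) whose constituents have rank at most 2.

**(M)** Start with 2^{w/2}. For each even binary constituent, multiply by 1/6 if it is bound. If it is not bound, multiply by 1/12 or 1/4 according as it is similar to A or H. Finally, multiply by 1/2 for each empty bound constituent.

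Write E, B and 1 for even binary, odd binary and unary constituents. Increasing a nonzero gap by 2 at least doubles ρ. Up to reversal, rule (M) gives the following complete list of nonunimodular cases with ρ ≤ 72.

| Pattern | Gaps and values of ρ |
|---|---|
| E E | (0,2,0): 2, 6, 18 for AA, AH, HH; (0,4,0): 32 |
| E B | (0,1,0): 6; (0,3,0): 24, 72 |
| B B | (0,2,0): 36 |
| 1 E 1 | (1,0,1): 6; (1,0,3): 24; (3,0,3): 48 |
| E 1 1 | (0,1,2): 24 |
| 1 B 1 | (2,0,2): 72 |

The patterns B 1 1 and 1 1 1 1 begin at ρ = 144 and ρ = 576.

The lattice with ρ = 2 has square determinant, and ψ(2) = 0 requires unary constituents. Hence λ₂ ≥ 1 in all cases. If ψ(2) = −1, then L₂ is unimodular or λ₂ ≥ 10. If ψ(2) = 0, then either the gaps are (1,0,1) and λ₂ = 1, or λ₂ ≥ 4.

### 6.1. Nonsquare determinant

A prime p > 3 dividing D is ≡ 1 (mod 3). For such p, either w_p = 3 and λ_p = 1/2, or w_p ≥ 7 and λ_p ≥ 6. If p > 3 does not divide D and L_p is not unimodular, then λ_p > 8. These bounds follow from Lemma 2(a), using w₅ ≥ 6 for a nonunimodular L₅.

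Let s be the number of primes p > 3 dividing D. By (1), μ ≥ 3z/2^s, so D^{3/2} < 180·2^s. If s ≥ 2, then D ≥ 7·13^{s−1}, and this inequality fails. The remaining possibilities are

$$D=12,\ 13,\ 21,\ 28,\ 37,\qquad\text{with}\qquad \mu\ge \tfrac9{16},\ \tfrac14,\ \tfrac9{16},\ 1,\ \tfrac54 .$$

A local factor above its minimum multiplies these bounds by more than 6, except that at 2 the multiplier is only known to be at least 4 when D = 12 or 28. In every case this gives μ > 3/2. So all local factors are minimal. We exclude these five cases in §6.3.

### 6.2. Square determinant

Now

$$\mu=\frac1{48}\,3^{(w_3-10)/2}\,\rho\prod_{p>3}\lambda_p .$$

Thus ρ ≤ 72 and w₃ ∈ {10,14,16}. By the list above and Lemma 3(b), V₂ is split. The gaps at 3 are (1,1,1), (1,2,1), (1,1,3), (3,1,1) or (2,1,2). In each case V₃ ≅ ⟨1,1,3,3⟩ is anisotropic.

A constituent of L₂ of rank at least 2 has roots of norm 4^j u for a fixed j and every unit u. Combining these with the four basis vectors of L₃ gives four root types.

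Suppose L_p is not unimodular for some p > 3. By (3) and Lemma 3(b), λ_p ≥ 18, so there is only one such p. By (R), V_p is split. This leaves two cases, both with w₃ = 10:

* p = 5, λ₅ = 60 and μ = 5/4. The root norms 3^e or 25·3^e give t ≥ 4.
* p = 7, λ₇ = 32 and μ = 2/3 or 4/3. The root norms 3^e and 7·3^e give t ≥ 8.

Both contradict Lemma 1. Hence L_p is unimodular for all p > 3, and t ≥ 4.

If w₃ = 16, then ρ ≤ 2. The value ρ = 2 gives μ = 9/8, which Lemma 1 excludes.

If w₃ = 10, the values ρ = 24, 32, 36, 48, 72 give μ = 1/2, 2/3, 3/4, 1, 3/2. The last two are excluded by t ≥ 4. If L₂ has two binary constituents, then t ≥ 8, which excludes the first three.

Up to duality, the other lattices with ρ = 24 are P ⊥ ⟨u,4u′⟩ and ⟨u⟩ ⊥ P(4) ⊥ ⟨16u′⟩, where P is A or H. Each has roots of types u∗ and (5u)∗. This adds the types (3^e)∗ for two values of e to the four unstarred types coming from P. So t ≥ 6, contradicting Lemma 1.

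We are left with

* w₃ = 16 and ρ = 1;
* w₃ = 14 and ρ ∈ {1,2,6};
* w₃ = 10 and ρ ∈ {1,2,6,18}.

### 6.3. Six cases with too many reflections

We exclude the five cases of §6.1 and the case D = 1, w₃ = 16, ρ = 1. After dualizing, we may assume that the gaps are (0,0,1) at the prime p > 3 dividing D, if there is one. Let D′ be the part of D prime to 3.

For an exponent e of L₃, put m = 4·3^e if D is even and m = 3^e otherwise. Let M = {x ∈ L : b(x,L) ⊂ mℤ}, with the form q/m. Each pair ±x of vectors of norm 1 in M defines a reflection of L. Such an x is primitive in L₃, so different exponents e give different reflections. We have det M = 3^σD′, where σ = Σ_j|e_j−e|.

By §2.4 and Siegel's theorem [Si], the average number of these vectors over gen L is r_e = 4π²(det M)^{−1/2}∏α_p. The local densities α_p are as follows.

* If p ∤ 3D, then α_p = 1 − ψ(p)p^{−2}.
* We have α₃ = 2, since the form on M is congruent to x₁² mod 3.
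* If p > 3 divides D, then α_p = 1 ± 1/p.
* If D is even, then M₂ ≅ ⟨u,u′⟩ ⊥ P with P = A or H. Six classes mod 2 have odd norm and nonzero component in P. Hensel's lemma gives α₂ ≥ 6/8.

Therefore

$$r_e=\frac{D^{3/2}\prod_{p\mid D'}\alpha_p}{3z\,(3^\sigma D')^{1/2}\,(1-\psi(3)/9)}>0 .$$

For e = e₂ and e = e₃ we have σ = d₁+2d₂+d₃. This gives a common lower bound r for these two averages:

| D | 1 | 12 | 13 | 21 | 28 | 37 |
|---|---|---|---|---|---|---|
| σ | 6 | 5 | 4 | 5 | 4 | 4 |
| r | 2 | 2 | 3 | 2 | 9/8 | 9/5 |
| μ | 9/16 | 9/16 | 1/4 | 9/16 | 1 | 5/4 |

Including e = 0 gives R ≥ (r₀+r_{e₂}+r_{e₃})/2 > r. So μR > 3/4 in every column, contradicting Lemma 1.

### 6.4. The remaining genera

**The genus of W (w₃ = 10, ρ = 1).** Let 𝒪 be the ring of Eisenstein integers, and give 𝒪² the form |x|²+3|y|². Consider

$$W=(\mathbb Z+3\mathcal O)\times\mathcal O,\qquad W'=\mathcal O\times\sqrt{-3}\,\mathcal O,\qquad W''=\{(x,y):x\equiv y \bmod \sqrt{-3}\}.$$

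Each has determinant 3⁶ and is isometric to ⟨1,3,9,27⟩ at 3. For W″, use the 3-adic orthogonal basis (1,1), (√−3,0), (0,√−3), (9,−3). So the three lattices lie in one genus.

In each lattice the vectors of norm 3 span one of the two coordinate planes. Hence every automorphism preserves both planes, and the group orders are 48, 144 and 72. The reciprocals add up to the mass 1/24, so there are no further classes. Since g(W) = 2, the spinor genera are {W} and {W′,W″}. The first is No. 1.

Every other remaining genus will be mapped to gen W as in §2.4. It then has g = 2, because Lemma 3 gives S ⊂ {3}.

**The genus of U (w₃ = 14, ρ = 1).** Let Φ(L) = {x ∈ L : b(x,L) ⊂ 3ℤ}, with the form q/3. This maps gen U to gen W, with fibres of size 9.

Let f₀, f₁, f₂, f₃ be an orthogonal basis of M₃ with norms 1, 3, 9, 27. The fibre over M consists of the lattices M + ℤv/3 with the form 3q, where

$$v\equiv f_1+\alpha f_2+\beta f_3 \pmod{3M},\qquad \alpha,\beta\in\mathbb F_3 .$$

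For M = W, take f₁ = (0,1), f₂ = (0,√−3), f₃ = (3√−3,0). Rotation of order 3 in the second plane permutes the values of α transitively. Negation in the first plane changes the sign of β. The condition β = 0 is invariant. So there are exactly two orbits, and α = β = 0 gives U. This is No. 3.

For M = W′, take f₁ = (√−3,0), f₂ = (0,√−3), f₃ = (0,3). The three conditions α = β = 0, α = 0 ≠ β, and α ≠ 0 are invariant. Since W″ contributes at least one orbit, the other spinor genus in gen U has at least four classes.

**The cases ρ = 2, 6, 18.** Put L⁺ = L + ½{x ∈ L : b(x,L) ⊂ 4ℤ}. At 2 this lattice is either unimodular or of the form P ⊥ ⟨u,u′⟩, with P = A or H and u+u′ ≡ 0 (mod 4). In the first case put M = L⁺. In the second, let M be the unique index-two overlattice of L⁺ on which q is integral.

Then M lies in gen W or gen U. We have M/2M = 𝒪/2𝒪 ⊕ 𝒪/2𝒪, and O(M) preserves both planes. The six nonzero vectors in these two planes are exactly the classes of odd norm. The group O(M₂) is transitive on these six classes, because it contains O(A) ≀ S₂.

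For v of odd norm, put M_v = {x ∈ M : b(x,v) is even}. The list of 2-adic structures, with square determinant, gives the following fibres.

* For ρ = 2, L/2M is one of the two planes. The fibre is the set of these planes.
* For ρ = 6 there are four genera. They are given by L = M_v (pattern E B), by L = ℤv+2M (pattern B E), and by L = ℤv+2M_v with q(v) ≡ 1 or q(v) ≡ 3 (mod 4) (pattern 1 E 1). In each genus, L ↦ v mod 2M identifies the fibre with the six classes of odd norm.
* For ρ = 18, L/2M is a hyperbolic plane. This plane and its orthogonal complement each contain exactly one class of odd norm. This identifies the fibre with the 18 ordered pairs of classes of odd norm lying in different coordinate planes.

In all cases O(M) has at least two orbits on the fibre. So any spinor genus lying above a spinor genus with at least two classes has at least four classes. It remains to look above {W}.

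The orbits of O(W) on the six classes have sizes 1 and 2 in the first plane, and 3 in the second. Since O(W) is the direct product of its actions on the two planes, the number of orbits on the fibre is 2, 3 or 4 for ρ = 2, 6 or 18.

The case ρ = 2 gives No. 2. For ρ = 6, the vector v = (1,0) gives Nos. 5, 6 and 7, and v = (3√−3,0) gives No. 8. This completes the proof for n = 4.

## 7. Rank at least five

Suppose n ≥ 5, g > 1 and h_s ≤ 3. We have

$$\mu\ge a_n\prod_{p\in S}\frac{c_p}{g_p}\prod_{p\notin S}c_p .$$

First let n = 5. For odd p ∈ S, Lemma 3(a) gives c_p/g_p ≥ p¹⁰/32. If 2 ∈ S, then

$$w_2=4(d_1+d_2)+2(d_2+d_3)+4(d_3+d_4)\ge40 .$$

If ν ≥ 3, two consecutive gaps are at least 3, and so w₂ ≥ 44. Hence c₂ ≥ 2¹⁸ in all cases. If g₂ = 4, then c₂ ≥ 2⁴⁶. Thus c₂/g₂ ≥ 2¹⁷.

For n ≥ 6 and p ∈ S, the last exponent adds Σ_{i<n}(eₙ−eᵢ) to the weight. This sum is at least 15 for odd p and at least 24 for p = 2. By Lemma 3, the lower bound for c_p/g_p therefore grows by a factor greater than 1890 with each increase in rank. Since a₅ > 1/42000, Lemma 2 gives, for all n ≥ 6,

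$$\mu>\frac1{42000}\cdot\frac89\cdot\frac{3^{10}}{32}\cdot\frac{1890}{34}>2 .$$

So n = 5. The bounds above give μ > 3 if S contains 2 or a prime p ≥ 5. Hence S = {3} and g = 2, and the character belongs to ℚ(√−3). The mass formula now reads

$$\mu=\frac{405}{128}\,m_2\cdot3^{(w_3-20)/2}\prod_{p\ge5}c_p(1-p^{-2})(1-p^{-4}).\tag{5}$$

Each factor in the last product is 1 if L_p is unimodular, and exceeds 8 otherwise, by (2). In particular, m₂ < 1/2.

Lemma 3(b) applies to L₂. Suppose L₂ has k ≥ 3 nonzero constituents. They all have rank at most 2. Let s be the number of even ones, and let w₀ be the weight obtained by replacing every nonzero gap by 1.

Compare rule (M) with the number 2^{w₀/2}12^{−s}4^{−(k−s)}. A gap ≥ 2 gains a factor of at least 4. A gap 1 removes an empty bound constituent, and the first such gap also changes a factor 1/12 into 1/6. Hence

$$m_2\ge 2^{w_0/2-k}\,3^{-s}.$$

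We have w₀ ≥ 10, 14, 20 for k = 3, 4, 5, so m₂ ≥ 4/3 if s ≤ 1. The pattern E 1 E has w₀ = 12, so m₂ ≥ 8/9. In the pattern 1 E E and its reverse, the gap between the even constituents gains a factor of at least 8, and again m₂ ≥ 8/9. Each case contradicts m₂ < 1/2.

So L₂ has an even constituent of rank 4 and a unary constituent, separated by an odd gap. A gap ≥ 3 gives m₂ ≥ 8/15. The gap is therefore 1, and m₂ = 4/45.

Now (5) forces w₃ = 20, since the next possible weight is 24. It also forces L_p to be unimodular for p ≥ 5. After dualizing if necessary, L lies in the genus defined by

$$\det L=2\cdot3^{10},\qquad L_2\cong H\perp H\perp\langle1\rangle,\qquad L_3\cong\langle1,3,9,27,81\rangle .$$

Here we used A ⊥ ⟨u⟩ ≅ H ⊥ ⟨5u⟩. This genus contains the three families

$$M\perp\langle81\rangle,\qquad M(3)\perp\langle1\rangle,\qquad N\perp\langle9\rangle\qquad(M\in\operatorname{gen}W,\ N\in\operatorname{gen}U).$$

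The quaternary summands have odd determinant, so they have no unary orthogonal summand. By uniqueness of the decomposition into indecomposable lattices [OM, 105:1], distinct classes and distinct families give distinct quinary classes.

Each family meets both quinary spinor genera, because the local spinor norm is surjective on the quaternary summand. Each quaternary spinor genus maps into a single quinary spinor genus. By §6.4, both spinor genera in gen U have at least two classes. Thus each quinary spinor genus contains at least 1+1+2 = 4 classes. This contradiction completes the proof of the theorem. ∎
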